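# An exact stability criterion for solitons pinned to $\mathcal{PT}$-symmetric dipoles in critical and supercritical self-focusing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons of the one-dimensional nonlinear Schrödinger equation with nonlinearity $|\psi|^{2\sigma}\psi$ can be pinned to an attractive defect carrying a $\mathcal{PT}$-symmetric gain-loss dipole. Their stability, previously studied numerically, is treated here analytically. For the ideal dipole, the perturbation spectrum is proved to be independent of the gain-loss strength $\gamma$. The Vakhitov-Kolokolov (VK) criterion is therefore necessary and sufficient for spectral stability at all $\sigma$ and $\gamma$. In critical and supercritical media, $\sigma\ge2$, nonlinear asymptotic stability is proved for every $\gamma$ in an explicit interval of the propagation constant. For a Gaussian dipole of small width $a$, gain and loss reduce the attraction strength from $\varepsilon$ to $\varepsilon-\sqrt{2/\pi}\,\gamma^2/a$. The solitons are unstable when this quantity is negative. When it is positive, the VK criterion decides their spectral stability as $a\to0$, outside an at most countable set of propagation constants.

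## I. Introduction and the model

Waveguides with balanced gain and loss, arranged according to the parity-time ($\mathcal{PT}$) symmetry, support continuous families of solitons, as conservative media do. However, they conserve neither the norm nor the energy. The arguments behind the Vakhitov-Kolokolov (VK) criterion [1] are then unavailable, and stability is usually decided by computation.

A basic model with exact solitons is

$$
i\psi_z=-\tfrac12\psi_{xx}-|\psi|^{2\sigma}\psi-[\varepsilon\delta(x)+i\gamma\delta'(x)]\psi,\qquad \varepsilon>0. \tag{1}
$$

Mayteevarunyoo, Malomed and Reoksabutr [2] introduced it for $\sigma=1$. Wang, Malomed and Yan [3] extended it to all $\sigma>0$, including the critical ($\sigma=2$) and supercritical ($\sigma>2$) cases, in which free solitons are unstable against collapse. For $\gamma>0$, both works tested stability numerically with a regularized delta-function. Reference [3] reported that the VK criterion ceases to be sufficient and that all solitons are unstable above some $\gamma_{\max}(\sigma)$. It also found alternating stable and unstable intervals, conjectured to form a fractal.

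The conservative case, $\gamma=0$, is well understood. Orbital stability was classified in Refs. [4,5], and instability by collapse was proved at large propagation constants [6]. Asymptotic stability is known for small solitons, and for large ones under spectral assumptions [7]. To our knowledge, no rigorous stability result is available for $\gamma\ne0$.

The present work settles the spectral stability problem for the ideal dipole at all parameter values (Theorem 1). It also proves nonlinear stability in an explicit range, without spectral assumptions (Theorem 2), and determines the effect of a small finite width (Theorem 3).

The product $\delta'\psi$ must first be defined. Let $[\psi]$ and $\langle\psi\rangle$ be the jump and the mean of the one-sided values at $x=0$. The solitons of Refs. [2,3] obey

$$
[\psi]=-2i\gamma\langle\psi\rangle,\qquad[\psi_x]=-2\varepsilon\langle\psi\rangle. \tag{2}
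$$

This is the unique complex-linear extension of the conditions imposed there on $\mathcal{PT}$-symmetric states. The substitution $\psi=u\exp[-i\,\mathrm{sgn}(x)\tan^{-1}\gamma]$ gives

$$
\begin{gathered}
iu_z=-\tfrac12u_{xx}-f(u)\quad(x\neq0),\qquad f(u)=|u|^{2\sigma}u,\\
[u]=0,\qquad [u_x]=-2g\,u(0)+2i\tau\langle u_x\rangle,
\end{gathered}\tag{3}
$$

with $(g,\tau)=(\varepsilon,\gamma)$. Kurasov's product rule [8] adds $2i\gamma\langle\psi_x\rangle$ to the second condition in (2). For $\gamma\ne1$ it also leads to (3), now with $(g,\tau)=(\varepsilon,2\gamma)/(1-\gamma^2)$. To cover both conventions, we study (3) for all real $\tau$ and $g\neq0$.

Section II treats the ideal dipole and Section III the dipole of finite width. Section IV summarizes the results and their limits.

## II. General theory and analytical results

### A. Stationary states

Even functions have $\langle u_x\rangle=0$. Hence, for every $\tau$ and $k>g^2/2$, Eq. (3) has the known solution $u=e^{ikz}\phi_k(x)$, where

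$$
\phi_k=\left\{\sqrt{k(\sigma+1)}\,\mathrm{sech}\big[\sigma\sqrt{2k}(|x|+\xi)\big]\right\}^{1/\sigma},\qquad
T\equiv\tanh(\sigma\sqrt{2k}\,\xi)=\frac g{\sqrt{2k}}. \tag{4}
$$

For $g>0$, the norm $N=\int\phi_k^2dx$ is proportional to $T^{1-2/\sigma}\int_T^1(1-t^2)^{1/\sigma-1}dt$. Thus $dN/dk$ has the sign of

$$
h(T)=T(1-T^2)^{1/\sigma-1}-\Big(1-\frac2\sigma\Big)\int_T^1(1-t^2)^{1/\sigma-1}dt. \tag{5}
$$

For $\sigma\le2$ this is positive, and we set $k_{\rm cr}=\infty$. For $\sigma>2$, $h$ increases from a negative value to $+\infty$, and its only zero defines $k_{\rm cr}$. In both cases $dN/dk>0$ exactly when $k<k_{\rm cr}$.

Let $H_\tau$ be $-\frac12\partial_x^2$ with the jump conditions (3), and let $P=\phi_k^{2\sigma}$. Linearization with $u=e^{ikz}(\phi_k+Fe^{i\omega z}+G^*e^{-i\omega^*z})$ gives

$$
\begin{aligned}
[H_\tau+k-(\sigma+1)P+\omega]F&=\sigma PG,\\
[H_{-\tau}+k-(\sigma+1)P-\omega]G&=\sigma PF.
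\end{aligned}\tag{6}
$$

The soliton is *spectrally stable* if the $L^2$ spectrum of (6) is real.

### B. The Vakhitov-Kolokolov criterion at arbitrary gain and loss

**Theorem 1.** *Let $\sigma>0$, $g\ne0$ and $k>g^2/2$. The spectrum of (6), including the algebraic multiplicities of its isolated eigenvalues, does not depend on $\tau$. The soliton is spectrally stable if and only if $g>0$ and $k\le k_{\rm cr}$.*

In particular, the model (1), (2) has no instability islands and no threshold $\gamma_{\max}$. Its entire quintic family is spectrally stable at every $\gamma$.

*Proof.* Define

$$
(Jv)(x)=\tfrac12\,\mathrm{sgn}(x)[v(x)-v(-x)],\qquad\Theta=1+i\tau J.
$$

The operator $J$ annihilates even functions and turns odd functions into even ones. Thus $J^2=0$ and $\Theta^{-1}=1-i\tau J$. Moreover, $J$ is bounded on $L^2$, $L^\infty$ and $H^1$, and it commutes with multiplication by even functions.

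For continuous $v$ we have $(Jv)(0)=0$, $[(Jv)_x]=2\langle v_x\rangle$ and $\langle(Jv)_x\rangle=0$. Therefore

$$
H_\tau=\Theta H_0\Theta^{-1},\qquad H_{-\tau}=\Theta^{-1}H_0\Theta. \tag{7}
$$

Such similarities are known for linear $\mathcal{PT}$-symmetric point interactions [9]. Here $\Theta$ does not commute with $f$, so it does not make the nonlinear model conservative. However, replacing $(F,G)$ by $(\Theta F,\Theta^{-1}G)$ turns (6) into

$$
\begin{aligned}
[H_0+k-(\sigma+1)P+\omega]F&=\sigma P(1-2i\tau J)G,\\
[H_0+k-(\sigma+1)P-\omega]G&=\sigma P(1+2i\tau J)F.
\end{aligned}\tag{8}
$$

Odd perturbations drive even ones, but even ones do not act on odd ones. The operator in (8) is thus block triangular with respect to parity, and its diagonal blocks do not contain $\tau$.

The terms with $P$ are relatively compact, so the essential spectrum consists of the real rays $|\omega|\geq k$. Off these rays the resolvent is meromorphic and triangular. Its Riesz projections have finite rank, and their traces are sums of the traces of the diagonal blocks. This proves the first assertion.

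It remains to recall the conservative analysis [4,5]. Put $U=F+G$ and $V=G-F$. Each block becomes a problem on $x>0$:

$$
L_+U=\omega V,\qquad L_-V=\omega U,\qquad L_-=-\tfrac12\partial_x^2+k-P,\qquad L_+=L_--2\sigma P. \tag{9}
$$

The odd sector has the Dirichlet condition $y(0)=0$, and the even sector has the Robin condition $y'(0)+gy(0)=0$.

The decaying solutions of $L_-y=0$ and $L_+y=0$ are multiples of $\phi_k$ and $\phi_k'$, respectively. The latter satisfies neither boundary condition, so $L_+$ is invertible in both sectors. Since $\phi_k>0$, $L_-$ is positive in the odd sector, and nonnegative with kernel $\phi_k$ in the even one. The nonzero eigenvalues $\omega^2$ are those of the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$.

If $g<0$, then $\phi_k'$ vanishes at $x=-\xi>0$. The odd $L_+$ has a negative eigenvalue, and the soliton is unstable.

If $g>0$, then $-\phi_k'>0$ on $x\ge0$. The odd $L_+$ is positive, and the odd spectrum is real and nonzero. The even $L_+$ has exactly one negative eigenvalue, because its form is positive on $\{y(0)=0\}$ and negative on $\phi_k$. Under these hypotheses on $L_\pm$, the VK theorem [1] states that the spectrum is real if and only if $dN/dk\ge0$. It also states that $\omega=0$ has algebraic multiplicity two when $dN/dk\ne0$. ∎

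### C. Embedded eigenvalues and internal modes

In this subsection $\sigma\ge2$ and $g>0$. Measure $x$ and $\xi$ in units of $(2k)^{-1/2}$, and $L_\pm$ in units of $k$. Put

$$
\lambda=\omega/k,\qquad t=\tanh\sigma(x+\xi),\qquad s=1-t^2,\qquad\beta=\sigma(\sigma+1).
$$

Then $L_-=-\partial_x^2+1-(\sigma+1)s$ and $L_+=L_--2\beta s$, and the Robin condition is $y'(0)+Ty(0)=0$. Each block reads

$$
\begin{aligned}
F''&=[1+\lambda-(\sigma+1)^2s]F-\beta sG,\\
G''&=[1-\lambda-(\sigma+1)^2s]G-\beta sF.
\end{aligned}\tag{10}
$$

By symmetry it suffices to take $\lambda>0$. A nonzero bounded solution satisfying either boundary condition is called an *internal mode* if $\lambda<1$, and a *threshold mode* if $\lambda=1$.

Embedded eigenvalues of free solitons were excluded in Ref. [10]. The half-line problem requires the following pointwise statement.

**Lemma 1.** *Let $\lambda>0$ and $\mu=\sqrt{1+\lambda}$. The solution of (10) with $F\sim e^{-\mu x}$ and $G=o(e^{-\mu x})$ satisfies neither boundary condition.*

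*Proof.* Let $\mu_n=\mu+2\sigma n$ and $E_n=s^{\mu_n/(2\sigma)}$. Then $E_n'=-\mu_ntE_n$ and $E_n''=\mu_n^2E_n-\mu_n(\mu_n+\sigma)E_{n+1}$. Up to a constant factor, the solution is $F=\sum A_nE_n$, $G=-\sum C_nE_n$, where $A_0=1$, $C_0=0$, and

$$
\begin{aligned}
(\mu_{n+1}^2-\mu^2)A_{n+1}&=d_nA_n+\beta C_n,\\
(\mu_{n+1}^2+\mu^2-2)C_{n+1}&=d_nC_n+\beta A_n,
\end{aligned}\qquad d_n=\mu_n(\mu_n+\sigma)-(\sigma+1)^2. \tag{11}
$$

The series converge for $s<1$. We claim that $C_n>0$ for all $n\ge1$.

Clearly $C_1>0$, and $d_n>\beta$ for $n\ge1$. It therefore suffices to show that $r_n=A_n/C_n\ge-1$. By (11),

$$
r_1=(1+b_1)(D-1),\qquad r_{n+1}=(1+b_{n+1})\frac{d_nr_n+\beta}{d_n+\beta r_n},
$$

where

$$
D=\frac{(\mu-1)(\mu+\sigma+1)}\beta,\qquad b_n=\frac{\mu^2-1}{2\sigma n(\mu+\sigma n)}.
$$

Once some $r_n$ is nonnegative, all later ones are too. This settles the case $D\ge1$.

If $D<1$, then $\mu<\sigma+1$, and hence $\mu+1<\sigma^2$. This gives $\sum b_n\le(\mu^2-1)/\sigma^2\le D$. While $-1\le r_n<0$, the fraction in the recursion is at least $r_n$. By induction,

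$$
r_n\ge-(1-D)\prod_{j\le n}(1+b_j)\ge-(1-D)e^D\ge-1.
$$

The claim follows. Consequently $G<0$ and $G'+tG=t\sum(\mu_n-1)C_nE_n>0$ at $x=0$. ∎

For real $|\omega|\ge k$, call a solution of (6) or (8) *outgoing* if one component decays and the other behaves as $c_\pm e^{iq|x|}$ at $x\to\pm\infty$. Here $q$ is real and $q^2=2(|\omega|-k)$. The maps $\Theta^{\pm1}$ preserve this property.

**Corollary.** *If there is no threshold mode, then there is no nonzero outgoing solution, for any $\tau$.*

*Proof.* The odd part of a solution of (8) solves (10). The current $\mathrm{Im}(F^*F'+G^*G')$ is constant in $x$ and vanishes at $x=0$. If $q\ne0$, the odd part therefore decays, and it vanishes by Lemma 1. If $q=0$, it vanishes by hypothesis. The even part then solves (10), and the same argument applies. ∎

**Lemma 2.** *If $\sigma(1-T^2)\le\sqrt2\,T$, then $k<k_{\rm cr}$, and there are no internal or threshold modes.*

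*Proof.* The hypothesis implies $T\ge1/\sqrt2$. Hence $s\le1/2$ and $\sigma(1-T^2)\le2T^2$. The integral in (5) is at most $\sigma(1-T^2)^{1/\sigma}/(2T)$, so $h(T)>0$.

*Odd sector.* Multiply the equations (10) by $F$ and $G$, taken real, and integrate. For $0<\lambda\le1$, the quantity $I=\int_0^\infty(F'^2+G'^2)dx$ obeys

$$
I\le(\sigma+1)(2\sigma+1)\int_0^\infty s\,(F^2+G^2)\,dx.
$$

Now $F^2+G^2\le xI$ and $\int_0^\infty xs\,dx=\sigma^{-2}\ln[2/(1+T)]$. The right side is thus at most $\frac{15}4\ln[2/(1+T)]\,I\le0.6\,I$, and $I=0$.

*Even sector.* We use the factorization $L_-=S^\dagger S$, with $S=\partial_x+t$, as in Ref. [11]. The function $W=SV$ satisfies $S^\dagger W=\lambda U$ and $SL_+S^\dagger W=\lambda^2W$. Since $SS^\dagger=-\partial_x^2+1+(\sigma-1)s$, the Robin conditions give $W(0)=W''(0)=0$. Using $t'=\sigma s$, one finds

$$
\begin{gathered}
SL_+S^\dagger=\partial_x^4-\partial_x\,p_1\,\partial_x+1+p_0,\\
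p_1=2-2(\sigma^2+1)s,\qquad p_0=s\,[6\sigma^2-2-(9\sigma^2-1)s].
\end{gathered}
$$

Multiplication by $W$ and integration yield

$$
\int_0^\infty\big(W''^2+p_1W'^2+p_0W^2\big)dx\le0. \tag{12}
$$

This also holds at $\lambda=1$, where $W$ is bounded and its derivatives decay exponentially.

The positive function $y=te^{-\sqrt2x}$ satisfies

$$
-y''+p_1y=2s(\sqrt2\sigma-t)e^{-\sqrt2x}>0,\qquad y'(0)=\sigma(1-T^2)-\sqrt2\,T\le0.
$$

Writing $W'=y\eta$, we obtain

$$
\int_0^\infty(W''^2+p_1W'^2)dx=\int_0^\infty\big[y^2\eta'^2+y(-y''+p_1y)\eta^2\big]dx-(yy'\eta^2)(0)\ge0.
$$

Since $p_0>0$ for $0<s\le1/2$, inequality (12) forces $W=0$. Then $U=V=0$. ∎

### D. Nonlinear stability

Let $g>0$, and rescale so that $g=1$. The hypothesis of Lemma 2 becomes

$$
\frac12<k\le k_1(\sigma)\equiv\left(\frac{1+\sqrt{1+2\sigma^2}}{2\sigma}\right)^2. \tag{13}
$$

For $\sigma=2$ we have $N=\sqrt{3/2}\,\cos^{-1}T$ and $k_1=1$. The interval (13) then contains all solitons with up to half of the Townes norm.

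**Theorem 2.** *Let $\sigma\ge2$, let $\tau$ be any real number, and let $k_0$ satisfy (13). There are $d_0,C>0$ with the following property. If $d=\|u(0)-\phi_{k_0}\|_{H^1}\le d_0$, the solution of (3) exists for all $z\ge0$. Moreover, for some phase $\theta(z)$ and some $k_+$,*

$$
|k_+-k_0|+\sup_{z\ge0}\|u-e^{i\theta}\phi_{k_+}\|_{H^1}\le Cd,\qquad
\lim_{z\to\infty}\|u-e^{i\theta}\phi_{k_+}\|_{L^\infty}=0.
$$

*The same holds at every $k_0<k_{\rm cr}$ without internal or threshold modes.*

The perturbation need not have any symmetry. The proof uses no conservation law. It follows Mizumachi's smoothing scheme [12] and treats the varying phase as in Beceanu's work [13].

*Proof.* By (7), $v=\Theta^{-1}u$ obeys

$$
iv_z=H_0v-\mathcal N(v),\qquad\mathcal N(v)=\Theta^{-1}f(\Theta v).
$$

The map $\mathcal N$ commutes with phase rotations and is Lipschitz on bounded sets of $H^1$. The solution therefore exists as long as its $H^1$ norm is bounded.

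Let $\mathcal A_k=-i(H_0+k)+i\mathcal N'(\phi_k)$. Its complexification is (8), with spectral parameter $i\omega$. For $k$ near $k_0$, its Riesz projection $\Pi_k$ at zero has range $\mathrm{span}\{i\phi_k,\partial_k\phi_k\}$.

Put $\rho=\mathrm{sech}(\nu x)$, with $\nu>0$ small. Conjugation by $\rho^{\pm2}$ changes $\mathcal A_k$ by a relatively bounded term of order $\nu$. The Riesz integral therefore converges in the weighted spaces, and $\rho^{-2}\Pi_k\rho^{-2}:L^2\to H^1$ is bounded and $C^1$ in $k$.

On an interval $0<z<Z$, define

$$
\|\zeta\|_X=\|\zeta\|_{L^\infty_zH^1}+\|\zeta\|_{L^4_zL^\infty_x}+\|\rho\zeta\|_{L^2_zH^1}.
$$

All constants below are independent of $Z$.

*Step 1: the linear defect.* Let $P_b$ project on the bound state $e^{-|x|}$ of $H_0$, and put $\mathcal B=-i(H_0+k_0)-P_b$. The bound state is thus damped. We claim that

$$
\|e^{z\mathcal B}y\|_X\lesssim\|y\|_{H^1},\qquad
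\|\rho e^{z\mathcal B}\rho\|_{H^1\to H^1}\lesssim(1+z)^{-3/2}, \tag{14}
$$

and that the last operator is compact and norm continuous for $z>0$.

For odd $y$ the evolution is free, so the $L^4_zL^\infty_x$ bound is the usual Strichartz estimate. The sine transform and Plancherel's theorem in $z$ give, at each $x$,

$$
\int|e^{z\mathcal B}y|^2dz\lesssim|x|\,\|y\|_{L^2}^2,\qquad\int|\partial_xe^{z\mathcal B}y|^2dz\lesssim\|y\|_{H^1}^2.
$$

The remaining claims follow from the half-line kernel, which is proportional to $z^{-1/2}e^{i(x^2+x'^2)/(2z)}\sin(xx'/z)$.

For even $y$ with $P_by=0$, the function $\tilde y=y'+y$ evolves freely on $x>0$ with the Dirichlet condition, and

$$
y(x)=\int_0^xe^{x'-x}\tilde y(x')dx'-\int_0^\infty e^{-x-x'}\tilde y(x')dx'.
$$

Hence $\|y\|_{L^\infty}\lesssim\|\tilde y\|_{L^\infty}$ and $\|\rho y\|_{H^1}\lesssim\|\rho\tilde y\|_{L^2}$. The estimates for odd $L^2$ data now give the claim.

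The group $e^{-izH_0}$ is unitary for the form of $H_0+1$, which is equivalent to the $H^1$ inner product. Duality in this product, (14), and the Christ-Kiselev lemma [14] give

$$
\Big\|\int_0^ze^{(z-z')\mathcal B}\rho\,y(z')dz'\Big\|_X\lesssim\|y\|_{L^2_zH^1}. \tag{15}
$$

(The lemma permits the restriction to $z'<z$ of an operator bounded from $L^2_z$ to $L^4_z$.)

*Step 2: the linearized equation.* Put $\tilde{\mathcal A}=\mathcal A_{k_0}-\Pi_{k_0}$, which moves the zero eigenvalue to $-1$. Then $\tilde{\mathcal A}=\mathcal B+\rho\mathcal V\rho$, with $\mathcal V$ bounded on $H^1$. We claim that, if $\alpha(z)$ is real and uniformly small, solutions of

$$
\zeta_z=(\tilde{\mathcal A}-i\alpha)\zeta+\rho y_1+y_2 \tag{16}
$$

satisfy

$$
\|\zeta\|_X\lesssim\|\zeta(0)\|_{H^1}+\|y_1\|_{L^2_zH^1}+\|y_2\|_{L^1_zH^1}. \tag{17}
$$

By Duhamel's formula, (14) and (15), it suffices to invert $1-K_\alpha\mathcal V$ on $L^2_zH^1$, where

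$$
(K_\alpha y)(z)=\int_0^z\exp\Big(-i\int_{z'}^z\alpha\Big)\,\rho e^{(z-z')\mathcal B}\rho\,y(z')dz'.
$$

By (14),

$$
\|K_\alpha-K_0\|\lesssim\int_0^\infty\min(2,z\|\alpha\|_\infty)(1+z)^{-3/2}dz\lesssim\|\alpha\|_\infty^{1/2},
$$

so we may take $\alpha=0$.

After complexification, the Laplace symbol of $1-K_0\mathcal V$ is $1-\rho(p-\mathcal B)^{-1}\rho\mathcal V$. By Step 1, it is analytic for $\mathrm{Re}\,p>0$ and continuous for $\mathrm{Re}\,p\ge0$. It differs from the identity by a compact operator that tends to zero as $|p|\to\infty$.

A null vector of the symbol would give a nonzero solution of $\tilde{\mathcal A}\zeta=p\zeta$. Off the essential spectrum this is an $L^2$ eigenfunction, which Theorem 1 and Lemma 2 exclude. On the essential spectrum the solution is outgoing, because $(H_0-q^2/2)^{-1}$ has the kernel

$$
\frac iq\left[e^{iq|x-x'|}-\frac{e^{iq(|x|+|x'|)}}{1+iq}\right],
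$$

whose limit at $q=0$ is bounded in $x$. Applying $\Pi_{k_0}$ to the equation gives $\Pi_{k_0}\zeta=0$, since $p\ne-1$. Thus $\zeta$ solves (8), contrary to the Corollary.

The symbol therefore has a bounded analytic inverse in the right half-plane. By the Paley-Wiener theorem, $1-K_0\mathcal V$ has a bounded causal inverse. This proves (17).

*Step 3: modulation.* By the implicit function theorem, near the soliton orbit we can write $v=e^{i\theta}(\phi_k+\zeta)$ with $\Pi_k\zeta=0$. Then

$$
\zeta_z=\mathcal A_k\zeta-i(\theta_z-k)(\phi_k+\zeta)-k_z\partial_k\phi_k+iR+i\mathcal N(\zeta), \tag{18}
$$

where, with $\eta=\Theta\zeta$,

$$
\Theta R=\int_0^1(1-r)\,[f''(\phi_k+r\eta)-f''(r\eta)](\eta,\eta)\,dr.
$$

Since $\sigma\ge2$, $f'''$ is locally Lipschitz. Also $|\phi_k'|\lesssim\phi_k\lesssim\rho^3$. For $\|\zeta\|_{H^1}\le1$, this gives

$$
\|\rho^{-1}R\|_{H^1}\lesssim\|\rho\zeta\|_{H^1}^2,\qquad\|\mathcal N(\zeta)\|_{H^1}\lesssim\|\zeta\|_{L^\infty}^4\|\zeta\|_{H^1}.
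$$

Apply $\Pi_k$ to (18), using $\Pi_k\mathcal A_k\zeta=0$ and $\Pi_k\zeta_z=-k_z(\partial_k\Pi_k)\zeta$. For small $\zeta$, the result is

$$
|k_z|+|\theta_z-k|\lesssim\|\rho\zeta\|_{H^1}^2. \tag{19}
$$

Equation (18) has the form (16), with $\alpha=\theta_z-k_0$, $y_2=i\mathcal N(\zeta)$, and

$$
\rho y_1=i[\mathcal N'(\phi_k)-\mathcal N'(\phi_{k_0})]\zeta+(\Pi_{k_0}-\Pi_k)\zeta-i(\theta_z-k)\phi_k-k_z\partial_k\phi_k+iR.
$$

Thus $\|y_1\|_{H^1}\lesssim(|k-k_0|+\|\zeta\|_{H^1})\|\rho\zeta\|_{H^1}$.

Let $M=\|\zeta\|_X+\sup|k-k_0|$. As long as $M$ is small, (17) and (19) give $M\lesssim d+M^2$. By continuity in $Z$, the solution is global and $M\lesssim d$.

By (19), $k_z$ is integrable, so $k$ tends to a limit $k_+$. Finally, $\zeta$ is bounded in $H^1$ and $\zeta_z$ is bounded in $H^{-1}$, so $\|\zeta\|_{L^\infty}$ is uniformly continuous in $z$. Since it belongs to $L^4_z$, it tends to zero. The theorem follows from $u=e^{i\theta}(\phi_k+\Theta\zeta)$. ∎

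## III. Dipoles of finite width and the stability of their solitons

### A. The effective attraction strength

Let $\delta_a=(\sqrt\pi a)^{-1}e^{-x^2/a^2}$, and consider

$$
i\psi_z=-\tfrac12\psi_{xx}-f(\psi)-[\varepsilon\delta_a+i\gamma\delta_a'+2\chi\gamma^2\delta_a^2]\psi. \tag{20}
$$

The choice $\chi=0$ is the regularization used in Ref. [3]. For $\chi=1$, the last two terms form a potential of the Wadati type [15].

Put $w=2\gamma\delta_a$, $\vartheta=\int_0^xw\,dx'$ and $\psi=e^{-i\vartheta}u$. Then, exactly,

$$
iu_z=H^{(a)}u-f(u),\qquad H^{(a)}=-\tfrac12\partial_x^2+iw\partial_x+m,\qquad m=2(1-\chi)\gamma^2\delta_a^2-\varepsilon\delta_a. \tag{21}
$$

Gain and loss thus generate a repulsive barrier, which is cancelled when $\chi=1$. We consider two limits $a\to0$. As shown below, each leads to model (3).

**(A)** $\chi=0$, with $\gamma^2/a$ fixed. Then $\tau=0$ and

$$
g=\varepsilon-2\gamma^2\int\delta_a^2\,dx=\varepsilon-\sqrt{\frac2\pi}\,\frac{\gamma^2}a. \tag{22}
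$$

**(B)** $\chi=1$, with $0<\gamma<\pi/4$ fixed. Then $\tau=\tan2\gamma$ and $g=\varepsilon\tau/(2\gamma)$. Every $\tau>0$ is obtained in this way.

For real linear dipoles, the generation of a delta potential under the scaling (A) goes back to Šeba [16]. Resonant limits analogous to (B) were found in Ref. [17].

**Theorem 3.** *For each $\sigma\ge2$ there is an at most countable set $\mathcal E\subset(0,1)$, disjoint from the range of $T$ in Lemma 2, with the following property. In case (A) or (B), let $g\ne0$ and fix $k>g^2/2$. For all sufficiently small $a$, Eq. (21) has a $\mathcal{PT}$-symmetric soliton $e^{ikz}\phi_{k,a}$, and $\phi_{k,a}\to\phi_k$ uniformly. For all sufficiently small $a$, this soliton is*

1. *spectrally unstable if $g<0$, or if $g>0$ and $k>k_{\rm cr}$;*
2. *spectrally stable if $g>0$, $k<k_{\rm cr}$ and $T=g/\sqrt{2k}\notin\mathcal E$.*

For the regularization of Ref. [3], the gain-loss threshold in the narrow limit is therefore

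$$
\gamma_{\max}=(\pi/2)^{1/4}\sqrt{\varepsilon a}, \tag{23}
$$

which does not depend on $\sigma$. Below the threshold, the VK boundary is the conservative one multiplied by $(1-\gamma^2/\gamma_{\max}^2)^2$.

### B. The exceptional set

Define $\mathcal E$ as the set of $T$ for which there is a threshold mode, or for which an even and an odd internal mode have the same $\lambda$. We use the units of Section II C.

**Lemma 3.** *The set $\mathcal E$ is at most countable. For $T\notin\mathcal E$, every real eigenvalue of (6) with $0<|\omega|<k$ is algebraically simple.*

*Proof.* For $0<\lambda\le1$, the solutions of (10) bounded at infinity form a plane. It is spanned by the series (11) and by its counterpart under $\lambda\to-\lambda$, $F\leftrightarrow G$. By Lemma 1, neither boundary condition holds on the whole plane. Nonzero eigenvalues of (9) are semisimple, so internal modes are simple in each sector. Together with Theorem 1, this proves the second assertion.

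The boundary conditions define determinants $\Delta_{\rm e}(\lambda,\xi)$ and $\Delta_{\rm o}(\lambda,\xi)$. They are jointly analytic for $0<\lambda<1$, $\xi>0$, and analytic in $\xi$ at $\lambda=1$. By Lemma 2, $\Delta_{\rm e,o}(1,\xi)\ne0$ for large $\xi$. Threshold modes therefore occur only at isolated values of $\xi$.

Next regard the odd problem as posed on $X=x+\xi>\xi$. At $\xi=0$, $L_-$ and $L_+$ are Pöschl-Teller operators of indices $1/\sigma$ and $1+1/\sigma$. The first has no odd bound state, and the second has exactly one, with eigenvalue zero. By domain monotonicity, for $\xi>0$ we have $L_-\ge1$, and $L_+$ has at most one eigenvalue below $1$.

Since $L_+^{-1/2}L_-^{-1}L_+^{-1/2}\le L_+^{-1}$, there is at most one odd internal mode. Its frequency is $\lambda_{\rm o}=\|L_-^{-1/2}L_+^{-1/2}\|^{-1}$. Both inverses grow with the domain, so this mode exists on an interval $0<\xi<\xi_0$. There $\lambda_{\rm o}$ is analytic, and $\lambda_{\rm o}\to0$ as $\xi\to0$.

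Suppose that coincidences occur at uncountably many $\xi$. Then $\Delta_{\rm e}(\lambda_{\rm o}(\xi),\xi)\equiv0$, and an even mode shares the frequency $\lambda_{\rm o}$ all the way to $\xi\to0$.

Put $Q=\mathrm{sech}^{1/\sigma}(\sigma X)$ and $\phi=Q(x+\xi)$, and let $(\cdot,\cdot)$ be the inner product on $x>0$. Along a subsequence, the normalized components $U$ of the two modes converge, with uniform exponential decay, to solutions of $L_-L_+U=0$. The boundary conditions identify the limits, up to constant factors, as $Q'$ in the odd sector and $Q/\sigma+XQ'$ in the even one.

Even modes obey $(U,\phi)=0$. In the limit this reads $(1/\sigma-1/2)(Q,Q)=0$, which is a contradiction for $\sigma>2$.

For $\sigma=2$, put $\Lambda=\phi/2+x\phi'$. Then

$$
L_+\phi'=0,\qquad L_-(x\phi)=-2\phi',\qquad L_+\Lambda=-2\phi,\qquad L_-(x^2\phi)=-4\Lambda.
$$

Green's formula gives

$$
\lambda_{\rm o}^2(U,x\phi)=-2U'(0)\phi'(0),\qquad\lambda_{\rm e}^2(U,x^2\phi)=4U(0)\phi'(0)
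$$

for the odd and even modes, respectively. Insert the limits of $U$, together with $\phi'(0)\sim-T$, $(Q,Q)=\pi/4$ and $(Q,X^2Q)=\pi^3/64$. The result is

$$
\lambda_{\rm o}^2\sim32T/\pi,\qquad\lambda_{\rm e}^2\sim128T/\pi^3.
$$

These differ, which is again a contradiction. ∎

### C. Proof of Theorem 3

*The linear limit.* The equation $H^{(a)}u=q^2u/2$ is equivalent to

$$
u'=e^{2i\vartheta}y,\qquad y'=e^{-2i\vartheta}(2m-q^2)u.
$$

In both cases $\int|m|\,dx$ is bounded, so Gronwall's inequality bounds $(u,y)$ across $|x|\le\sqrt a$. On this interval $u$ changes by $O(\sqrt a)$, and $y$ changes by $2u(0)\int m\cos2\vartheta\,dx+O(\sqrt a)$. Outside it, $w$ and $m$ tend to zero in $L^1$ with any polynomial weight. With $\bar\gamma=\lim\gamma$, the limiting conditions are $[u]=0$ and

$$
e^{-2i\bar\gamma}u'(+0)-e^{2i\bar\gamma}u'(-0)=2u(0)\lim\int m\cos2\vartheta\,dx.
$$

These are the conditions (3), with the values of $g$ and $\tau$ stated above.

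Let $j_\pm\sim e^{\pm iqx}$ at $x\to\pm\infty$ be the Jost solutions. The same estimates show that $e^{\mp iqx}j_\pm/(1+|x|)$ converge uniformly in $x$, and locally uniformly in $\mathrm{Im}\,q\ge0$. The divisor $1+|x|$ is unnecessary for fixed $q\neq0$. The resolvent kernel is

$$
-\frac2{\mathcal W}\,e^{-2i\vartheta(x')}j_+(\max\{x,x'\})\,j_-(\min\{x,x'\}),
$$

where $\mathcal W=e^{-2i\vartheta}(j_+'j_--j_+j_-')\to2(g+iq)\cos2\bar\gamma$. With $\rho$ as in Section II D, this has two consequences.

(i) $(H^{(a)}+k)^{-1}\to(H_\tau+k)^{-1}$ in operator norm, both on $L^2$ and for the norm $\sup|u/\rho|$.

(ii) $\rho(H^{(a)}-q^2/2)^{-1}\rho$ converges in the Hilbert-Schmidt norm, locally uniformly on $\{\mathrm{Im}\,q\ge0,\ q\ne ig\}$. This set includes the threshold $q=0$.

*Existence.* Consider $\phi=(H^{(a)}+k)^{-1}f(\phi)$ on continuous functions with $\phi(-x)=\phi^*(x)$, normed by $\sup|\phi/\rho|$. At $a=0$, the linearization about $\phi_k$ is a compact perturbation of the identity. By Section II B, its only possible null vector is $i\phi_k$, which violates the symmetry. By (i) and the implicit function theorem, $\phi_{k,a}$ exists, is $C^1$ in $k$, and converges to $\phi_k$ in this norm.

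*Instability.* By (i) and the convergence of $\phi_{k,a}$, the linearized operators converge to that of (6) in the norm-resolvent sense. Isolated eigenvalues therefore persist with their total multiplicities, and no spectrum enters a compact subset of the limiting resolvent set [18]. Assertion 1 now follows from Theorem 1.

*Stability.* Any nonreal spectrum consists of eigenvalues. Under the hypotheses of assertion 2, suppose that nonreal eigenvalues $\omega_a$ exist along a sequence $a\to0$. After passing to a subsequence, $\mathrm{Im}\,\omega_a$ has a fixed sign and one of the following four cases occurs.

(a) $\omega_a\to0$. The limiting multiplicity is two. It is already exhausted by the exact generalized zero modes $i\phi_{k,a}$ and $\partial_k\phi_{k,a}$.

(b) $\omega_a$ tends to an eigenvalue with $0<|\omega|<k$. This eigenvalue is simple by Lemma 3. By $\mathcal{PT}$ symmetry, $\omega_a^*$ is a second eigenvalue with the same limit, which is impossible.

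(c) $\omega_a$ tends to a real $\omega$ with $|\omega|\ge k$. Write the eigenvalue problem as an integral equation for $\rho(F,G)$, using the resolvents of $H^{(a)}$ and of its complex conjugate. The limiting energies $-k\pm\omega$ avoid $-g^2/2$. By (ii), the integral operators converge in norm to a compact operator, which must also have a nonzero fixed vector. This gives an outgoing solution of (6), contrary to the Corollary.

(d) $|\omega_a|\to\infty$. Each component $y=F,G$ satisfies

$$
y''=-q^2y\pm2iwy'+E,\qquad\|E\|_{L^1}\lesssim M\equiv\sup(|F|+|G|),
$$

with $\mathrm{Im}\,q>0$ and $|q|\to\infty$. The functions $r=y+y'/(iq)$ and $l=y-y'/(iq)$ vanish at infinity and obey

$$
|r|'\le w|l|+|E/q|,\qquad-|l|'\le w|r|+|E/q|.
$$

Let $\eta=\int_{-\infty}^xw\,dx'$, so that $0\le\eta\le2\gamma<\pi/2$. The same area condition is familiar from the Zakharov-Shabat problem [19]. The two inequalities give

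$$
(|r|\cos\eta-|l|\sin\eta)'\le2|E/q|,
$$

and hence $|r|\le|l|\tan2\gamma+CM/|q|$. Insert this into the inequality for $l$ and apply Gronwall's inequality from $+\infty$. The result is $\sup(|r|+|l|)\lesssim M/|q|$ for both components. Thus $M=0$ for large $|\omega_a|$, a contradiction.

All four cases are excluded, which proves assertion 2. ∎

## IV. Conclusions and discussions

An ideal $\mathcal{PT}$-symmetric dipole couples odd perturbations to even ones in one direction only. For this reason the VK criterion remains exact at any gain-loss strength and for any power of the self-focusing nonlinearity. The fractal stability pattern conjectured in Ref. [3] does not occur in the ideal model. In critical and supercritical media, the solitons in the interval (13) are also nonlinearly stable, although the norm and the energy are not conserved.

The usual regularization behaves differently from the ideal dipole, because it contains the barrier in (21). For the values $\varepsilon=1$ and $a=0.03$ used in Ref. [3], Eq. (22) gives $g\approx0.73$ at $\gamma=0.1$ and $g\approx-0.06$ at $\gamma=0.2$, so the correction is large. Theorem 3 gives no explicit bound on $a$. It therefore does not identify the origin of the islands computed at that particular width.

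Reference [2] used a Lorentzian profile in a cubic medium, which lies outside the hypotheses of Theorem 3. Applied formally to that profile, the first expression in (22) gives $\gamma_{\max}=\sqrt{\pi\varepsilon a}\approx0.25$ for $\varepsilon=1$ and $a=0.02$. The transition to unstable double-peak solitons was reported there at $\gamma\approx0.24$.

Two problems remain open. The first is nonlinear stability in the part of the VK interval where internal modes exist, since their radiative damping has no evident sign when $\tau\ne0$. The second is the behavior of finite-width dipoles at the exceptional values $T\in\mathcal E$ and on the boundaries $g=0$ and $k=k_{\rm cr}$.
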